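\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large Cointegration of L\'evy driven CARMA equations and optimal couplings of linear random fields}
\end{center}
\begin{center}
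Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

We determine when two L\'evy driven CARMA equations on $\bR^d$ have solutions which differ by a stationary field of finite variance. The answer is an integrability condition on their cumulant spectra. It follows from a two-sided estimate for the optimal stationary coupling of two linear random fields, with different filters and different noises, neither of which has to be Gaussian. For a homogeneous elliptic equation of order $m$, exactly the cumulants of order at most $1+2m/d$ matter.

\section{Introduction}
A CARMA process is the continuous time analogue of an ARMA time series. It is a stationary solution of $a(D)X=b(D)DL$, where $a,b$ are polynomials and $L$ is a L\'evy process, see \cite{BL}. Two extensions to random fields are the isotropic model of Brockwell and Matsuda \cite{BM} and the causal model of Pham \cite{Pham}. Berger \cite{Berger} related both to the equation
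\begin{align}\label{carma}
p(D)s=q(D)\dot L
\end{align}
on $\bR^d$, where $\dot L$ is a L\'evy white noise. He constructed stationary generalized solutions when the transfer function $h(\xi)=q(i\xi)/p(i\xi)$ is holomorphic in a strip, and when $q=1$ and $p$ is homogeneous elliptic of order $m<d/2$.

With the models in one family, one would like to know how much they differ. The covariance sees only $|h|$. It sees neither the law of the noise, which separates L\'evy from Gaussian models, nor the phase of $h$, which separates causal from noncausal ones. We therefore compare (\ref{carma}) with a second equation $p'(D)s'=q'(D)\dot L'$ on a common probability space. If both have stationary solutions, how close can these be? If $h\notin L^2_{loc}$, so that there is no stationary solution of finite variance, when do $s$ and $s'$ have the same nonstationary part?

We answer both questions. Let the noises have variance one and cumulants $\kappa_k,\kappa'_k$. The optimal mean square distance is governed by
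\begin{align}\label{formula}
\int\big(|h|-|h'|\big)^2+\sum_{k\ge3}\ \int\limits_{\xi_1+\dots+\xi_k=0}\Big|\kappa_k'\prod_{j}\frac{h'}{|h'|}(\xi_j)-\kappa_k\prod_j\frac{h}{|h|}(\xi_j)\Big|^2\min_j|hh'|(\xi_j),
\end{align}
where only finitely many $k$ are needed. Theorem \ref{main} gives matching upper and lower bounds of this form, up to constants. Theorem \ref{class} states that two CARMA equations have solutions with a stationary difference of finite variance if and only if all integrands in (\ref{formula}) are locally integrable. For instance, a solution of $\Delta s=\dot L$ can always be written as a solution with Gaussian noise plus a stationary field if $d\ge3$. For $d=2$ this is possible exactly when $\kappa_3=0$, and for $d=1$ only when $\dot L$ is Gaussian.

We assume throughout that the noises have all moments. The necessity in Theorem \ref{class} needs nothing else. The sufficiency is proved for all noises if the real zero sets of $p(i\cdot)$ and $p'(i\cdot)$ are bounded, which covers all hypoelliptic equations. It is proved for all polynomials if each noise has a Gaussian part or a L\'evy measure that dominates a multiple of Lebesgue measure on an interval. We do not know whether it holds in the remaining case.

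The distance we use is due to Gray, Neuhoff and Shields \cite{GNS}. The first term of (\ref{formula}) is its value for Gaussian fields, see also \cite{Zorzi}. R\"uschendorf and Sei \cite{RS} found optimal couplings when one field is a certain gradient image of the other. For sums of independent variables, the effect of matching moments on Wasserstein distances is well understood \cite{Rio,Bobkov}. Couplings of a whole noise with a Gaussian one go back to Koml\'os, Major and Tusn\'ady \cite{KMT}. The closest result for fields that we know is the strong invariance principle for shot noise of Lachi\`eze-Rey and Muirhead \cite{LM}, an upper bound based on the dyadic construction. Our method is different. Its main step, Proposition \ref{gauss}, is that even Poisson noise acquires an independent Gaussian white noise component at bounded cost, however high the polynomial order of the singularities of $h$.

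Section \ref{s2} fixes the notation. In Section \ref{s3} we state the coupling theorem and prove the lower bound, and in Section \ref{s4} we prove the upper bound. Section \ref{s5} contains the classification of CARMA equations, and Section \ref{s6} gives exact approximation rates for stationary CARMA random fields.

\section{Notation and Preliminaries}\label{s2}
We write $\hat\varphi(\xi)=\int e^{-i\xi\cdot x}\varphi(x)dx$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$, and $B_r$ is the open ball of radius $r$ around $0$. In frequency space, $d\xi$ is Lebesgue measure divided by $(2\pi)^d$, and $|K|$ is the corresponding measure of $K$. The Schwartz space is $\mathcal S$. Generalized processes are understood as in \cite{Berger}, and (\ref{carma}) means $\la s,p(-D)\varphi\ra=\la\dot L,q(-D)\varphi\ra$ a.s.\ for all $\varphi\in\mathcal D(\bR^d)$. Primes mark the objects of the second model.

\begin{definition}
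A \emph{noise} is a L\'evy white noise with $\bE e^{i\la\dot L,\varphi\ra}=\exp\int\psi(\varphi(x))dx$, where
$$\psi(z)=-\tfrac12az^2+\int(e^{irz}-1-irz)\nu(dr),\qquad\int|r|^k\nu(dr)<\infty\text{ for all }k\ge2.$$
Its cumulants are $\kappa_1=0$, $\kappa_2=a+\int r^2\nu(dr)$ and $\kappa_k=\int r^k\nu(dr)$ for $k\ge3$. It is \emph{standard} if $\kappa_2=1$. It is \emph{diffuse} if $a>0$ or if $\nu$ dominates a positive multiple of Lebesgue measure on some interval.
\end{definition}
A noise extends to $L^2(\bR^d)$, and for bounded $\varphi_j\in L^2$ the variables $\la\dot L,\varphi_j\ra$ have joint cumulant $\kappa_k\int\varphi_1\cdots\varphi_k$, $k\geq 2$. A \emph{multiplier} is a measurable $h:\bR^d\to\bC$ with $h(-\xi)=\overline{h(\xi)}$, and a \emph{phase} is a multiplier of modulus one. Multipliers act on functions through the Fourier transform, and bounded ones act on noises by $\la h\dot L,\varphi\ra=\la\dot L,\bar h\varphi\ra$.

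We will use the matrix Chernoff inequality \cite[Lemmas 3.4 and 5.8]{Tropp}. If $\Sigma$ is a finite sum of independent symmetric random matrices $0\le Q_i\le\beta$, then
\begin{align}\label{chernoff}
\bE\tr\exp(\tau\Sigma/\beta)\le\tr\exp\big((e^\tau-1)\bE\Sigma/\beta\big),\qquad\tau\in\bR.
\end{align}
By binomial approximation and Fatou's lemma, this also holds for a Poisson number of iid terms.

\begin{lemma}\label{semi}
Let $f\ge0$ be semialgebraic on $\bR^n$. Then $\int f^\theta\la x\ra^{-m}dx<\infty$ for some $\theta\in(0,1]$ and some $m$. If $f$ is locally integrable, this holds with some $\theta>1$.
\end{lemma}
\begin{proof}
We use rectilinearization \cite[Theorem 1.5]{CM}. Up to a null set, $\bR^n$ is a finite union of diffeomorphic images of sets $B\times(0,1)^l$, with $B$ open and bounded. On each of them $\la x\ra^{-1}$, the Jacobian and $f$ (unless it vanishes) are comparable to monomials $z^\alpha,z^\beta,z^\gamma$ in $z\in(0,1)^l$ with rational exponents. Here $\alpha_j\ge0$, and $x$ stays bounded if the $z_j$ with $\alpha_j>0$ stay above $1/2$. So $\alpha_j=0$ implies $\beta_j>-1$, and also $\beta_j+\gamma_j>-1$ if $f$ is locally integrable. Choose $\theta$ with $\beta_j+\theta\gamma_j>-1$ for these $j$, and then $m$ large.
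\end{proof}

\section{Stationary couplings of L\'evy white noises}\label{s3}
\subsection{The coupling distance}
Let $\dot L,\dot L'$ be standard noises. A \emph{stationary coupling} is a joint law which is invariant under simultaneous translations. Its cross covariance is a translation invariant form on $L^2$ of norm at most one. Hence there is a multiplier $c$ with $|c|\le1$, the cross spectrum, such that
$$\bE\la\dot L,\varphi\ra\la\dot L',\psi\ra=\int c\,\overline{\hat\varphi}\,\hat\psi\,d\xi.$$
For phases $u,u'$ the process $u\dot L-u'\dot L'$ has spectral density $\sigma=2-2\Re(u\bar u'c)\in[0,4]$. If $h=|h|u$ and $h'=|h'|u'$, then $h\dot L-h'\dot L'$ has spectral density
\begin{align}\label{density}
\big(|h|-|h'|\big)^2+|hh'|\sigma.
\end{align}
Only the second term depends on the coupling.

\begin{definition}
Fix phases $u,u'$. For an even measurable $w:\bR^d\to[0,\infty)$ let
$$\bar\rho(w)=\inf\int w\sigma\,d\xi,$$
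with the infimum over all stationary couplings. Equip $E_k=\{\xi_1+\dots+\xi_k=0\}$ with the measure $d\xi_1\cdots d\xi_{k-1}$ and put
$$\Phi_k(\xi_1,\dots,\xi_k)=\kappa_k'\prod_{j=1}^ku'(\xi_j)-\kappa_k\prod_{j=1}^ku(\xi_j),\qquad I_k(w)=\int_{E_k}|\Phi_k|^2\min_jw(\xi_j).$$
\end{definition}

\begin{lemma}\label{compact}
The infimum is attained, and $w_n\uparrow w$ implies $\bar\rho(w_n)\uparrow\bar\rho(w)$.
\end{lemma}
\begin{proof}
The noises take values in a separable weighted Sobolev space on which translations act continuously. As the marginals are fixed, the stationary couplings form a weakly compact set, and covariances are continuous on it by uniform integrability. So $c$ is weak-$*$ continuous in the coupling. Thus $\int w\sigma$ is continuous for integrable $w$ and lower semicontinuous in general. Both claims follow.
\end{proof}

\begin{theorem}\label{main}
Let $\dot L,\dot L'$ be standard noises, $0<\theta\le1$, $M\ge1$ and $N=\lfloor4/\theta\rfloor+3$. There is a constant $C$, depending only on $d,\theta,M$ and the laws of the noises, such that the following holds for all phases $u,u'$ and all even $w\ge0$ with
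\begin{align}\label{W}
|\{w>t\}|\le M(1+t)^{-\theta}\quad\text{for all }t\ge0.
\end{align}
\begin{itemize}
\item[i)] $\sum_{k=3}^{N-1}I_k(w)\le C\big(1+\bar\rho(w)\big)$.
\item[ii)] If $w$ vanishes outside $B_M$, or if both noises are diffuse, then
$$\bar\rho(w)\le C\Big(1+\sum_{k=3}^{N-1}I_k(w)\Big).$$
\end{itemize}
\end{theorem}
Since $\theta$ is arbitrary, $w$ may have singularities of any polynomial order. The remaining integrals carry no information: $\Phi_2=0$ on $E_2$, and
\begin{align}\label{trivial}
I_k(w)\le(|\kappa_k|+|\kappa_k'|)^2\int_0^\infty|\{w>t\}|^{k-1}dt
\end{align}
is bounded in terms of $M$, $\theta$ and $k$ for $k\ge N$. Replacing $(u,u')$ by $(1,\bar uu')$ changes neither $\sigma$ nor $|\Phi_k|$, so we take $u=1$ in the proof.

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{main} i)]
Fix a stationary coupling and put $X=\dot L$, $Y=u'\dot L'$. For $t\ge0$ let
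$$K=\{w>t\},\qquad\delta=|K|,\qquad e=\int_K\sigma\,d\xi,\qquad\mathcal R_k=\int_{E_k\cap K^k}|\Phi_k|^2.$$
We show for $3\le k<N$ that
\begin{align}\label{low}
\mathcal R_k\le C\Big(\sqrt{e\mathcal R_k}+e+\delta^N+\sum_{3\le j<k}\mathcal R_j\Big).
\end{align}
By induction this gives $\mathcal R_k\le C(e+\delta^N)$. Integration over $t$ then proves the claim, because $\int\mathcal R_k\,dt=I_k(w)$, $\int e\,dt=\int w\sigma\,d\xi$ and $\int\delta^Ndt\le C$.

Let $H_K$ be the space of real $L^2$ functions with spectrum in $K$. They satisfy $\|\varphi\|_\infty\le\delta^{1/2}\|\varphi\|_2$. For $\varphi\in H_K$ define the Appell polynomials by the formal series
$$\sum_{n\ge0}\frac{\tau^n}{n!}P_{n,\varphi}(z)=\exp\Big(\tau z-\sum_{j\ge2}\frac{\tau^j}{j!}\kappa_j\int\varphi^j\Big).$$
Comparing coefficients (cf.\ \cite{GS}) gives $\frac d{dz}P_{n,\varphi}=nP_{n-1,\varphi}$ and $\bE P_{n,\varphi}(\la X,\varphi\ra)=0$ for $n\ge1$, as well as
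\begin{align}
\bE P_{n,\varphi}(\la Y,\varphi\ra)&=\sum_\pi\prod_{B\in\pi}\int_{E_{|B|}}\overline{\Phi_{|B|}}\,\hat\varphi^{\otimes|B|},\label{ap1}\\
\bE P_{n,\varphi}(\la X,\varphi\ra)P_{n,\psi}(\la X,\psi\ra)&=\sum_\pi\prod_{B\in\pi}\kappa_{|B|}\int\varphi^{a_B}\psi^{b_B}.\label{ap2}
\end{align}
In (\ref{ap1}), $\pi$ runs over the partitions of $n$ points into blocks of size at least three. In (\ref{ap2}) it runs over the partitions of two rows of $n$ points in which each block has $a_B\ge1$ points in the first row and $b_B\ge1$ in the second.

Restriction to the diagonal maps $H_K^{\otimes a}$ to $L^2(\bR^d)$ with norm at most $\delta^{(a-1)/2}$, by the Cauchy--Schwarz inequality in frequency space. Hence (\ref{ap2}) shows that $\varphi^{\otimes(k-1)}\mapsto P_{k-1,\varphi}(\la X,\varphi\ra)$ extends to a linear map $\mathcal W$ from the symmetric tensors in $H_K^{\otimes(k-1)}$ to $L^2(\Omega)$ with $\|\mathcal W\|\le C$. This map commutes with translations.

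Define $g,g'\in H_K$ by $\hat g=\one_K$ and $\hat g'=u'\one_K$, and let
$$\Psi(Z)=\kappa_k'P_{k,g'}(\la Z,g'\ra)-\kappa_kP_{k,g}(\la Z,g\ra).$$
Then $\bE\Psi(X)=0$. In $\bE\Psi(Y)$ the partition with one block contributes $\mathcal R_k$. Every other partition contributes at most $C\prod_B\mathcal R_{|B|}^{1/2}$ in absolute value, with at least two bounded factors. Thus
\begin{align}\label{low2}
\mathcal R_k\le\bE\big(\Psi(Y)-\Psi(X)\big)+C\sum_{3\le j<k}\mathcal R_j.
\end{align}

We expand $\Psi(Y)$ to first order at $X$. The linear term has expectation
$$k\,\bE\Big[\kappa_k'\mathcal W(g'^{\otimes(k-1)})\la Y-X,g'\ra-\kappa_k\mathcal W(g^{\otimes(k-1)})\la Y-X,g\ra\Big].$$
Multipliers act on $L^2(\Omega)$ through the spectral theorem for the translation group. A multiplier $m$ acts on $\mathcal W(f)$ by multiplying $\hat f$ with $m(-\xi_1-\dots-\xi_{k-1})$. The unitary operator $u'$ maps $\la Y-X,g'\ra$ to $\la Y-X,g\ra$, and the projection $\one_K$ fixes the latter. So the expectation equals $k\,\bE[\mathcal W(f)\la Y-X,g\ra]$, where $\hat f$ is the restriction of $\Phi_k\one_{K^k}$ to $E_k$. As $\|f\|_2^2=\mathcal R_k$, it is at most $C\sqrt{e\mathcal R_k}$.

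For $\varphi\in\{g,g'\}$ let $T=|\la X,\varphi\ra|+|\la Y,\varphi\ra|$. The corresponding Taylor remainder is at most
$$C(1+T)^{k-2}\la Y-X,\varphi\ra^2\le C\la Y-X,\varphi\ra^2+CT^{2N}.$$
The first term has mean $Ce$. The $j$-th cumulants of $\la X,\varphi\ra$ and $\la Y,\varphi\ra$ are $O(\delta^{j-1})=O(\delta^{j/2})$ for $2\le j\le 2N$, so $\bE T^{2N}\le C\delta^N$. Together with (\ref{low2}) this gives (\ref{low}).
\end{proof}

\section{Gaussian components of L\'evy white noise}\label{s4}
In this section we prove Theorem \ref{main} ii).

\subsection{Reduction to a torus}
By Lemma \ref{compact} we may assume that $w$ is a simple function with bounded support. We approximate its level sets by symmetric finite unions of boxes, and $u'$ by a phase which is constant on boxes. This preserves (\ref{W}) and the support condition with $2M$ in place of $M$. It changes $\bar\rho$ and $I_k$ arbitrarily little, since $\sigma$ and $\Phi_k$ are bounded. So we assume that $K=\{w>0\}$ is a finite union of boxes at positive distance from $0$, on each of which $w$ and $u'$ are constant. In the case of support in a fixed ball we may also assume $K\subset B_{1/N}$, after a dilation of $\bR^d$ depending only on $M$ and $N$.

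Let $R\in\bN$, $\bT=\bR^d/R\bZ^d$, $V=R^d$ and $\Lambda=K\cap\frac{2\pi}R\bZ^d$. The symbols $\lesssim$, $\asymp$ and $O$ refer to bounds for all sufficiently large $R$, with constants that do not depend on $R$, $w$ or $u'$. How large $R$ must be may depend on $w$ and $u'$. In particular,
\begin{align}\label{count}
\#\{\xi\in\Lambda:w(\xi)>t\}\lesssim V(1+t)^{-\theta},\qquad t\ge0.
\end{align}
Let $H\subset L^2(\bT)$ be the space of real trigonometric polynomials with frequencies in $\Lambda$, and let $e_\xi(x)=V^{-1/2}e^{i\xi\cdot x}$. We write
$$\hat v(\xi)=\int_\bT v(x)e^{-i\xi\cdot x}dx,\qquad\|v\|_m^2=V^{-1}\sum_{\xi\in\Lambda}m(\xi)|\hat v(\xi)|^2,\qquad A=1/w.$$
Let $g_x\in H$ be given by $\hat g_x(\xi)=e^{-i\xi\cdot x}$. The \emph{projection} of a noise is $\int_{[0,R)^d}g_x\,dL(x)\in H$. As $\int_\bT g_x\,dx=0$, compensators vanish under projection. For square integrable random elements of $H$ let $W(X,Y)^2=\inf\bE\|X-Y\|_w^2$, with the infimum over all couplings.

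\begin{proposition}\label{torus}
Let $X$ be the projection of $\dot L$, and let $Y$ be $u'$ applied to the projection of $\dot L'$. Then $W(X,Y)^2\lesssim V\mathcal I$, where $\mathcal I=1+\sum_{k=3}^{N-1}I_k(w)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} ii) from Proposition \ref{torus}]
Extend an optimal coupling of $X$ and $Y$ to a coupling of the noises on $[0,R)^d$. Tile $\bR^d$ with independent copies and apply a uniform random shift. This gives a stationary coupling with cross spectrum $c_R(\xi)=V^{-1}\bE\hat L(\xi)\overline{\hat L'(\xi)}$, where $\hat L(\xi)=\int_{[0,R)^d}e^{-i\xi\cdot x}dL(x)$. For the associated $\sigma_R$ we have $\sum_\Lambda w\sigma_R=W(X,Y)^2$. It remains to see that
$$\int mc_R\,d\xi-V^{-1}\sum_{\xi\in\frac{2\pi}R\bZ^d}m(\xi)c_R(\xi)\to0\qquad(R\to\infty)$$
for $m=w\bar u'$. If $m=\overline{\hat\varphi}\hat\psi$ with $\varphi,\psi\in\mathcal D(\bR^d)$, the two terms are the covariances of $\la\dot L,\varphi\ra$ and $\la\dot L',\psi\ra$ for the independent and for the periodic tiling. These differ only for shifts that bring a face of a tile near the supports, so the difference is $O(1/R)$ for fixed $\varphi,\psi$. The step function $w\bar u'$ is an $L^1$ limit of such $m$, and the Riemann sums of the approximation errors converge to their integrals. As $|c_R|\le1$, the claim follows.
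\end{proof}

\subsection{Smooth test functions}
Let $\mathcal C$ be the class of smooth $F:H\to\bR$ with bounded derivatives of order at least two and $|\nabla^2F[v,v]|\le\|v\|_w^2$. The Zolotarev distance is
$$\zeta(X,Y)=\sup_{F\in\mathcal C}|\bE F(X)-\bE F(Y)|.$$
Neither $\zeta$ nor $W$ increases if the same independent summand is added to both arguments. Below, $\gamma$ denotes a standard Gaussian vector in $H$, independent of the other summands. By Taylor's formula and (\ref{count}),
\begin{align}\label{free}
\zeta(X,X+A^{1/2}\gamma)\le\tfrac12\dim H\lesssim V.
\end{align}
The next lemma contains the bound $W^2\le5\zeta$. This inequality is known with the sharp constant $4$, see \cite{Rio} for the real line and \cite{BB} in general. We also need a bound on the gradient.

\begin{lemma}\label{dual}
For any $X,Y$ there is $F\in\mathcal C$ with
$$\bE F(Y)-\bE F(X)\ge\tfrac15W(X,Y)^2,\qquad\bE\|\nabla F(X)\|_A^2\le4W(X,Y)^2.$$
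\end{lemma}
\begin{proof}
In this proof norms and gradients refer to the Euclidean structure $\|\cdot\|_w$, whose dual norm is $\|\cdot\|_A$. An optimal coupling satisfies $Y\in\partial\phi(X)$ for a proper lower semicontinuous convex $\phi$, see \cite[Theorem 2.12]{Villani}. The function $\phi_1(z)=\min_x(\phi(x)+\frac12\|z-x\|^2)$ is convex, has a $1$-Lipschitz gradient, and satisfies $\nabla\phi_1(x+y)=y$ for $y\in\partial\phi(x)$. So $F(z)=\frac12\phi_1(2z)-\frac12\|z\|^2$ has a $1$-Lipschitz gradient, which equals $(y-x)/2$ at $(x+y)/2$. Expanding at this midpoint gives $F(y)-F(x)\ge\frac14\|y-x\|^2$ and $\|\nabla F(x)\|\le\|y-x\|$. Now mollify $F$, or take $F=0$ if $W(X,Y)=0$.
\end{proof}

\begin{definition}
Let $0<S\le1$ be an even function on $\Lambda$. A random element $Z\in H$ is \emph{$S$-regular} if there are a random $\omega\in H$ and a function $J\ge0$ with $\sum_\Lambda J^2\lesssim V$ such that
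\begin{align}\label{ibp}
\bE\,\partial_vf(Z)=\bE f(Z)\la\omega,v\ra,\qquad\bE\la\omega,v\ra^2\le\|v\|_{J/S}^2
\end{align}
for all $v\in H$ and $f\in C^1_b(H)$. An \emph{$S$-smoother} is a sum of $N-2$ independent $S$-regular elements.
\end{definition}

\begin{lemma}\label{smooth}
Let $Z$ be an $S$-smoother, $F\in\mathcal C$ and $\bar F=\bE F(\cdot+Z)$. If $|\hat v|^2\le\beta^2S$, then $\sup|\partial_v^N\bar F|\lesssim\beta^N$.
\end{lemma}
\begin{proof}
Write $v=\sum_{l\ge0}v_l$, where $v_0$ has frequencies in $\{w\le2\}$ and $v_l$ in $\{2^l<w\le2^{l+1}\}$ for $l\geq 1$. By (\ref{count}) and the Cauchy--Schwarz inequality,
$$\|v_l\|_w\lesssim\beta2^{l/2},\qquad\|v_l\|_{J/S}\lesssim\beta2^{-\theta l/4}.$$
Consider $\partial_{v_{l_1}}\cdots\partial_{v_{l_N}}\bar F$ with $l_1\le\dots\le l_N$. Leave the first two derivatives on $F$, and apply (\ref{ibp}) to each of the others with its own summand of $Z$. By independence we obtain the bound $C\beta^N2^{l_2}\prod_{i\ge3}2^{-\theta l_i/4}$. This is summable over $l_1\le\dots\le l_N$, since $(N-2)\theta>4$.
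\end{proof}

We use this in two versions of Lindeberg's method. First, let $U,\tilde U$ be real random variables, independent of $Z$, with equal moments of order less than $N$. Taylor's formula gives, for $v$ as in the lemma,
\begin{align}\label{lind1}
\zeta(Z+Uv,Z+\tilde Uv)\lesssim\beta^N\bE\big(|U|^N+|\tilde U|^N\big).
\end{align}
Second, let $X,Y$ be as in Proposition \ref{torus}, for noises that need not be standard. Let $(X_t)$ and $(Y_t)$ be independent L\'evy processes in $H$ having these laws at time one. Let $Z$ be an independent $1$-smoother and $Z_t=Z+X_{b-t}+Y_t$ for $0\le t\le b\le1$. The derivative of $\bE F(Z_t)$ is the expected difference of the two generators, applied to $\bar F$. Expanding the jumps $rg_x$ and $ru'g_x$ to order $N-1$ yields
\begin{align}\label{lind2}
\frac d{dt}\bE F(Z_t)=\sum_{k=2}^{N-1}\frac1{k!}\bE\nabla^kF(Z_t)[T_k]+O(V),
\end{align}
uniformly in $F\in\mathcal C$, where
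$$T_k=\int_\bT\big(\kappa_k'(u'g_x)^{\otimes k}-\kappa_kg_x^{\otimes k}\big)dx=V^{1-k/2}\sum_{\xi\in\Lambda^k\cap E_k}\Phi_k(\xi)\,e_{\xi_1}\otimes\dots\otimes e_{\xi_k}.$$

\subsection{Integration by parts for sparse noise}
We now construct regular elements from jumps. The jumps may be sparse and have gaps, but they only have to control the thin set of frequencies where the noise added in (\ref{free}) is weak.

Call a random matrix $\mathsf M$, possibly of random size, \emph{tame} if $\bE\tr(\mathsf{MM}^*)^n\lesssim V$ for each $n\in\bN$. Sums, products and diagonal parts of tame matrices are tame, by the triangle, H\"older and pinching inequalities for Schatten norms.

\begin{lemma}\label{frame}
Let $\Sigma=\sum_iQ_i$ be a sum of finitely many independent, or a Poisson number of iid, positive semidefinite operators on $H$. Assume that $1\lesssim\bE\Sigma\lesssim1$, and that $\la e_\xi,Q_ie_\xi\ra\le B(\xi)/V$ for a deterministic $B$ with $\sum_\Lambda B^2\lesssim V$. Then $\Sigma$ and $(A+\Sigma)^{-1}$ are tame.
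\end{lemma}
\begin{proof}
Let $\bE\Sigma\ge c>0$ and let $P_t$ project on the frequencies with $w>t$. By (\ref{count}), $\tr P_tQ_iP_t\le\beta_t:=C(1+t)^{-\theta/2}$ for $t\ge0$. For $t\ge1$ let $n_1$ be the number of eigenvalues of $P_t\Sigma P_t$ on the range of $P_t$ below $c/2$, and let $n_2$ be the number of eigenvalues of $\Sigma$ above $t$. From (\ref{chernoff}) with $\tau=-1$ and $\tau=1$, and from $1-e^{-1}-\frac12>\frac18$, we get
$$\bE n_1\lesssim Ve^{-c/(8\beta_t)},\qquad\bE n_2\lesssim Ve^{-t/\beta_0}.$$
In particular $\Sigma$ is tame.

Write $v=v_1+v_2$ with $v_1=P_tv$. Suppose that $v_1$ is orthogonal to the first $n_1$ eigenvectors just counted, and $v_2$ to the other $n_2$. Put $\mathcal Q=\la v,(A+\Sigma)v\ra$. Then $\|v_2\|^2\le t\mathcal Q$ and
$$\tfrac c2\|v_1\|^2\le\la v_1,\Sigma v_1\ra\le2\la v,\Sigma v\ra+2t\|v_2\|^2\le4t^2\mathcal Q.$$
So $\|v\|^2\le Ct^2\mathcal Q$ on a subspace of codimension at most $n_1+n_2$. By the min-max principle, $(A+\Sigma)^{-1}$ has at most $n_1+n_2$ eigenvalues above $Ct^2$. Integration over $t$ shows that it is tame.
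\end{proof}

Let $\mu$ be a fixed probability measure on a compact interval not containing $0$. We write $\Pi(\lambda)=\sum_ir_ig_{y_i}$, where $(y_i)$ is a Poisson process of intensity $\lambda$ on $\bT$ and the marks $r_i$ are iid with law $\mu$. Part ii) below differentiates with respect to the positions $y_i$, as in the calculus of Carlen and Pardoux \cite{CP}.

\begin{lemma}\label{regular}\mbox{}
\begin{itemize}
\item[i)] Let $Z=A^{1/2}\gamma+Z_0+\sum_\alpha U_\alpha b_\alpha$. Here the $U_\alpha$ are iid with a fixed smooth density of finite Fisher information, and $\gamma$, $(U_\alpha)$ and $(Z_0,(b_\alpha))$ are independent. Suppose that the operators $Q_\alpha=(S^{-1/2}b_\alpha)^{\otimes2}$ satisfy the assumptions of Lemma \ref{frame}, and that the law of their sum is invariant under a group of translations on which the $e_\xi$ define distinct characters. Then (\ref{ibp}) holds with $\sum_\Lambda J^{2n}\lesssim V$ for each $n\in\bN$.
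\item[ii)] If $K\subset B_1$ and $\lambda>0$ is fixed, then $Z=A^{1/2}\gamma+\Pi(\lambda)$ is $|\xi|^2$-regular.
\end{itemize}
\end{lemma}
\begin{proof}
In case ii) let $S=|\xi|^2$, let $\alpha$ run over the coordinates of all the points $y_i$, and let $b_\alpha=\partial_\alpha\Pi(\lambda)$. Grouped by points, the operators $(S^{-1/2}b_\alpha)^{\otimes2}$ satisfy the assumptions of Lemma \ref{frame}, with constant $B$ and $\bE\Sigma=\lambda\int r^2\mu(dr)$.

In both cases put
$$\Gamma=AS+\sum_\alpha b_\alpha\otimes b_\alpha=S^{1/2}\tilde\Gamma S^{1/2},\qquad\tilde\Gamma=A+\Sigma.$$
For $v\in H$ let $\varphi=\Gamma^{-1}v$ and $a_\alpha=\la b_\alpha,\varphi\ra$. Then
\begin{align}\label{split}
v=AS\varphi+\sum_\alpha a_\alpha b_\alpha,\qquad\|\varphi\|_{AS}^2+\sum_\alpha a_\alpha^2=\la v,\Gamma^{-1}v\ra.
\end{align}
The derivative in direction $AS\varphi$ is integrated by parts in $\gamma$. This gives the weight $\la\gamma,A^{1/2}S\varphi\ra$, whose conditional variance is at most $\|\varphi\|_{AS}^2$.

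i) The derivative in direction $b_\alpha$ is integrated by parts in $U_\alpha$. The resulting weights are independent and centred, so (\ref{split}) gives (\ref{ibp}) with the operator $J=C\,\bE\tilde\Gamma^{-1}$. By invariance $J$ is a multiplier. By Jensen's inequality and Lemma \ref{frame}, $\sum J^{2n}\lesssim\bE\tr\tilde\Gamma^{-2n}\lesssim V$.

ii) Condition on the number of points and on the marks. The positions are uniform on a torus, so integration by parts gives the weight $-\sum_\alpha\partial_\alpha a_\alpha$. Two more integrations by parts show
$$\bE\Big(\sum_\alpha\partial_\alpha a_\alpha\Big)^2=\bE\sum_{\alpha,\beta}\partial_\alpha a_\beta\,\partial_\beta a_\alpha\le\bE\sum_{\alpha,\beta}(\partial_\alpha a_\beta)^2.$$
We have $\partial_\alpha a_\beta=\la\partial_\alpha b_\beta,\varphi\ra-\la b_\beta,\Gamma^{-1}(\partial_\alpha\Gamma)\varphi\ra$, and $\sum_\beta\la b_\beta,\Gamma^{-1}z\ra^2\le\la z,\Gamma^{-1}z\ra$ for all $z$ by (\ref{split}). Let $\mathcal B_i$ be the list of first and second partial derivatives of $r_ig_{y_i}$ in $y_i$. If $\alpha$ belongs to $y_i$, then $(\partial_\alpha\Gamma)\varphi$ is a sum of $2d$ terms $\la b,\varphi\ra\tilde b$ with $b,\tilde b\in\mathcal B_i$. Therefore
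$$\sum_{\alpha,\beta}(\partial_\alpha a_\beta)^2\lesssim\sum_iq_i\sum_{b\in\mathcal B_i}\la b,\varphi\ra^2,\qquad q_i=1+\sum_{b\in\mathcal B_i}\la b,\Gamma^{-1}b\ra.$$
Let $\mathsf B$ be the matrix with columns $S^{-1/2}b$, where $b\in\mathcal B_i$ and $i$ varies. Let $\mathsf Q$ be the diagonal matrix with the corresponding entries $q_i$. We have proved (\ref{ibp}) with
$$J=C\,\bE\big(\tilde\Gamma^{-1}+\tilde\Gamma^{-1}\mathsf{BQB}^*\tilde\Gamma^{-1}\big),$$
which is a multiplier by translation invariance. Lemma \ref{frame} applies also to $\mathsf{BB}^*$, so $\mathsf B$ is tame. Each $q_i-1$ is a sum of boundedly many diagonal entries of the tame matrix $\mathsf B^*\tilde\Gamma^{-1}\mathsf B$, and the expected number of points is $\lambda V$. So $\mathsf Q$ is tame. Thus $J$ is the mean of a tame matrix, and $\sum J^2\lesssim V$.
\end{proof}

\subsection{Extraction of a Gaussian noise}
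Moving points preserves their total mass, which is why Lemma \ref{regular} ii) degenerates at $\xi=0$. We remove this degeneracy by exchanging mass over longer and longer distances.

We use the following elementary fact. Let $U$ be a real random variable with all moments, and let $E$ be a bounded set such that the matrix $(\bE U^{i+j}\one_E(U))_{0\le i,j<N}$ is positive definite. Let $\mathcal N$ be an independent standard normal variable. Then for small $\eta>0$ there is a variable $U^*$, independent of $\mathcal N$ and with density at most $2$ with respect to the law of $U$, such that
\begin{align}\label{match}
\bE(U^*+\eta\mathcal N)^j=\bE U^j\quad\text{for }0\le j<N.
\end{align}
Indeed, (\ref{match}) prescribes moments of $U^*$ which differ from those of $U$ by $O(\eta^2)$. They are realized by a density $1+P\one_E$, where $P$ is a polynomial of degree less than $N$ with coefficients $O(\eta^2)$. The admissible $\eta$ depend only on $E$, on bounds for the moments, and on a lower bound for the matrix.

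\begin{proposition}\label{gauss}
Let $X$ be the projection of a fixed nonzero noise. Assume that the noise is diffuse or that $K\subset B_{1/N}$. Then there are $\varepsilon\asymp1$ and a square integrable $X^*$, independent of $\gamma$, with
$$\zeta(X,X^*+\varepsilon\gamma)\lesssim V.$$
\end{proposition}
\begin{proof}
If $a>0$ there is nothing to prove. Otherwise we choose $\mu$ and $\lambda>0$ with $N\lambda\mu\le\nu$. Then $X$ is the sum of $N-1$ independent copies of $\Pi(\lambda)$ and an independent remainder, which we leave unchanged. To $N-2$ of the copies we add independent terms $A^{1/2}\gamma$, at cost $O(V)$ by (\ref{free}). Let $Z$ be the sum of these $N-2$ elements. We will modify the last copy.

Suppose that the noise is diffuse. We can take for $\mu$ a law whose density is the square of a test function. By Lemma \ref{regular} i), with $U_i=r_i$, $b_i=g_{y_i}$ and $S=1$, the element $Z$ is a $1$-smoother. Choose a polynomial $P$ with $\lambda\int r^kP\,d\mu=-\one_{k=2}$ for $2\le k<N$. For small $\varepsilon$ there is a noise with Gaussian variance $\varepsilon^2$ and L\'evy measure $\lambda(1+\varepsilon^2P)\mu$. Its cumulants of order less than $N$ are those of the noise with L\'evy measure $\lambda\mu$. By (\ref{lind2}) with all $T_k=0$, we can replace the last copy by its projection at cost $O(V)$. This proves the claim.

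Now let $K\subset B_{1/N}$. By Lemma \ref{regular} ii), $Z$ is an $m_0$-smoother, where
$$m_j(\xi)=\min(1,4^j|\xi|^2).$$

\emph{Step 1: moving the points to a lattice.} Define $\Pi^\circ(\lambda)$ like $\Pi(\lambda)$, but with a Poisson$(\lambda)$ number of points at each site of $\mathbb L=\bZ^d/R\bZ^d$. We claim that
\begin{align}\label{lattice}
\zeta(Z+\Pi(\lambda),Z+\Pi^\circ(\lambda))\lesssim V.
\end{align}
Interpolate linearly between the two intensity measures, which have the same total mass. It then suffices to show $|\sum_{n\in\mathbb L}\chi(n)-\int_\bT\chi|\lesssim V$ for $\chi(x)=\bar F(z+rg_x)$, uniformly in $F\in\mathcal C$, $z\in H$ and the mark $r$.

Let $\chi_y(x)$ be the Taylor polynomial of degree $N-1$ of $\bar F$ at $z+rg_y$, evaluated at $z+rg_x$. Since $|\hat g_x-\hat g_y|\le|x-y||\xi|$, Lemma \ref{smooth} gives $|\chi(x)-\chi_y(x)|\lesssim|x-y|^N$ for $x,y\in\bR^d$. As a function of $x$, $\chi_y$ is a trigonometric polynomial with frequencies in $B_1$. Take $\vartheta\in\mathcal S$ with $\hat\vartheta=1$ on $B_1$ and $\hat\vartheta=0$ outside $B_2$. Poisson summation gives $\sum_{n\in\bZ^d}\vartheta(n-y)\chi_y(n)=\chi_y(y)=\chi(y)$. Hence
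$$\Big|\chi(y)-\sum_{n\in\bZ^d}\vartheta(n-y)\chi(n)\Big|\lesssim1.$$
Integrating over $y\in[0,R)^d$ and using $\int\vartheta=1$ proves (\ref{lattice}). For later use we note that $\sum_{n\in\mathbb L}g_n\otimes g_n$ is the identity of $H$, because the frequencies in $\Lambda$ are distinct modulo $2\pi\bZ^d$.

\emph{Step 2: constructing a $1$-smoother.} Choose $j_*$ with $m_{j_*}=1$ on $K$. Let $\lambda_j=\lambda_02^{-j/(4N)}$, with $\lambda_0$ so small that $Nd\sum_{j\ge0}\lambda_j\le\lambda/2$. Split $\Pi^\circ(\lambda)$ into independent parts: one copy of $\Pi^\circ(\lambda/2)$, copies $\Pi_{c,j}$ of $\Pi^\circ(d\lambda_j)$ for $1\le c\le N-2$ and $0\le j\le j_*$, and a remainder.

We realize $\Pi_{c,j}$ as follows. Join each $n\in\mathbb L$ by an edge to each of the $d$ sites $\tilde n$ obtained by adding $2^j$ to one coordinate. Give each edge a Poisson$(\lambda_j)$ number of marks, and send each mark to one of the two ends by a fair coin. The edge contributes
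$$\Big(\sum_ir_i\Big)g_n+Ub,\qquad b=g_{\tilde n}-g_n,\qquad|\hat b|^2\le4m_j,$$
where $U$ is the sum of the marks sent to $\tilde n$. Call the edge \emph{active} if it has exactly $N$ marks. This has probability $\asymp2^{-j/4}$.

Given the marks of an active edge, $U$ is bounded and takes each of the values $r_1+\dots+r_l$, $1\le l\le N$, with probability at least $2^{-N}$. These values are uniformly separated, because the marks have one sign and stay away from $0$. So (\ref{match}) applies conditionally on the marks, with a fixed $\eta>0$. Let $\Pi_{c,j}^*$ be obtained by replacing $U$ with $U^*+\eta\mathcal N$, independently on every active edge. With independent Gaussian vectors $\gamma_c$ put
$$Z_{c,j}=A^{1/2}\gamma_c+\sum_{l\le j}\Pi^*_{c,l}.$$

We show that $Z_{c,j}$ is $m_j$-regular, uniformly in $j$. We apply Lemma \ref{regular} i) to the variables $\mathcal N$ and the independent vectors $\eta\one_{\rm active}b$, with the translations by $\mathbb L$ and with
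$$S(\xi)=c_0\sum_{l\le j}2^{-l/4}\sum_{i=1}^d\sin^2\big(2^{l-1}\xi^{(i)}\big).$$
Here $\xi^{(i)}$ are the coordinates of $\xi$, and $c_0=c_0(d)$ ensures $S\le1$. By construction $\bE\Sigma\asymp1$. Keeping only the largest $l\le j$ with $2^l|\xi|\le1$ shows that
$$S\gtrsim|\xi|^{1/4}m_j.$$
So we can take $B=C|\xi|^{-1/4}$, and $\sum_\Lambda B^3\lesssim V$ because $|\xi|^{-3/4}$ is integrable on $B_1$. The lemma gives (\ref{ibp}) with $J/S\lesssim JB/m_j$, and H\"older's inequality gives
$$\sum J^2B^2\le\Big(\sum J^6\Big)^{1/3}\Big(\sum B^3\Big)^{2/3}\lesssim V.$$
This proves the regularity.

We now add the terms $A^{1/2}\gamma_c$ and replace $\Pi_{c,j}$ by $\Pi^*_{c,j}$, one edge at a time, in increasing order of $j$. For $j=0$ we use the $m_0$-smoother $Z$. For $j\ge1$ we use the $m_{j-1}$-smoother $\sum_cZ_{c,j-1}$, which is already in place and is independent of all the other summands. As $m_j\le4m_{j-1}$, conditioning on the marks and applying (\ref{lind1}) shows that one edge costs $O(2^{-j/4})$. The total cost is $\lesssim V\sum_j2^{-j/4}\lesssim V$, whatever the value of $j_*$. At the end the sum contains the $1$-smoother $\sum_cZ_{c,j_*}$.

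\emph{Step 3: the Gaussian part.} We have $\Pi^\circ(\lambda/2)=\sum_{n\in\mathbb L}U_ng_n$ with iid compound Poisson variables $U_n$. Their support is infinite, so (\ref{match}) applies with some fixed $\eta=\varepsilon$. By Step 2 and (\ref{lind1}), replacing $U_n$ with $U_n^*+\varepsilon\mathcal N_n$ costs $O(1)$ per site. Finally, $\sum_n\mathcal N_ng_n$ is a standard Gaussian vector in $H$, independent of everything else.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Let $\varepsilon\asymp1$ and $Z_t=\varepsilon\gamma+X_{1/2-t}+Y_t$ for $0\le t\le1/2$. We first show that the finite number $W_*=\sup_tW(Z_0,Z_t)$ satisfies
\begin{align}\label{star}
W_*^2\lesssim V\mathcal I.
\end{align}
Write $\varepsilon\gamma$ as a sum of $N-2$ iid Gaussian vectors. These are $1$-regular, with weights $\omega_1,\dots,\omega_{N-2}$ that are bounded multiples of independent standard Gaussian vectors. So (\ref{lind2}) applies, with $T_2=0$.

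Let $3\le k<N$. Both $\nabla^kF$ and $\Phi_k$ are symmetric. Hence $\nabla^kF[T_k]$ does not change if we multiply the coefficients of $T_k$ by $kA(\xi_1)/\sum_jA(\xi_j)$. After doing so we integrate by parts in the last $k-1$ arguments. This gives $\bE\nabla^kF(Z_t)[T_k]=\bE\la\nabla F(Z_t),v_k\ra$, where $v_k$ is the contraction of the modified tensor with $\omega_1,\dots,\omega_{k-1}$. By independence,
$$\bE\|v_k\|_w^2\lesssim V^{2-k}\sum_{\Lambda^k\cap E_k}\frac{|\Phi_k|^2A(\xi_1)}{(\sum_jA(\xi_j))^2}\le V\cdot V^{1-k}\sum_{\Lambda^k\cap E_k}|\Phi_k|^2\min_jw(\xi_j)\lesssim V\mathcal I,$$
since the Riemann sum converges to $I_k(w)$.

Fix $\tau$ and take $F$ from Lemma \ref{dual} for the pair $Z_0,Z_\tau$. The Lipschitz bound on $\nabla F$ gives $\bE\|\nabla F(Z_t)\|_A^2\le9W_*^2$ for all $t$. Integrating (\ref{lind2}) we find
$$W(Z_0,Z_\tau)^2\lesssim W_*\sqrt{V\mathcal I}+V.$$
Taking the supremum over $\tau$ yields (\ref{star}).

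Now write $X=X_{1/2}+\tilde X_{1/2}$ with independent copies, and apply Proposition \ref{gauss} to $\tilde X_{1/2}$. By $W^2\le5\zeta$ and (\ref{star}), consecutive terms of
$$X_{1/2}+\tilde X_{1/2},\quad X_{1/2}+\varepsilon\gamma+X^*,\quad Y_{1/2}+\varepsilon\gamma+X^*,\quad Y_{1/2}+\tilde X_{1/2}$$
are at distance $\lesssim\sqrt{V\mathcal I}$. The phase $u'$ preserves $\|\cdot\|_w$ and the law of $\gamma$, so the conclusion of Proposition \ref{gauss} holds for $Y_{1/2}$ as well. The same chain with the roles exchanged connects $Y$ to the last term.
\end{proof}

\section{CARMA generalized processes modulo stationary fields}\label{s5}
\subsection{The classification}
Let $p,q,p',q'$ be nonzero real polynomials and let $\dot L,\dot L'$ be standard noises. This normalization is harmless: a variance can be absorbed in $q$, and a mean changes the solutions by a deterministic function. We borrow the following term from time series analysis \cite{EG}.

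\begin{definition}
The equations $p(D)s=q(D)\dot L$ and $p'(D)s'=q'(D)\dot L'$ are \emph{cointegrable} if the noises and generalized solutions $s,s'$ can be realized on one probability space such that $(\dot L,\dot L',s-s')$ is stationary and $\bE\la s-s',\varphi\ra^2<\infty$ for all $\varphi\in\mathcal D(\bR^d)$.
\end{definition}

Let $h=q(i\cdot)/p(i\cdot)$ and $h'=q'(i\cdot)/p'(i\cdot)$. Define $\Phi_k$ with the phases $u=h/|h|$ and $u'=h'/|h'|$, which exist almost everywhere.

\begin{assumption}\label{ass}
The real zero sets of $p(i\cdot)$ and $p'(i\cdot)$ are bounded, or both noises are diffuse.
\end{assumption}

\begin{theorem}\label{class}
Under Assumption \ref{ass}, the two equations are cointegrable if and only if
\begin{itemize}
\item[a)] $|h|-|h'|\in L^2_{loc}(\bR^d)$, and
\item[b)] $|\Phi_k|^2\min_j|hh'|(\xi_j)\in L^1_{loc}(E_k)$ for every $k\ge3$.
\end{itemize}
Condition b) holds automatically for all large $k$. The necessity of a) and b) does not require Assumption \ref{ass}.
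\end{theorem}
\begin{proof}
Let $w_0=|hh'|$. By Lemma \ref{semi} there are $\theta\in(0,1]$ and $m$ with
\begin{align}\label{theta}
\int w_0^\theta\la\xi\ra^{-m}d\xi<\infty.
\end{align}
So $w_0\one_{B_r}$ satisfies (\ref{W}) with this $\theta$ for every $r$, and (\ref{trivial}) gives b) for $k\ge\lfloor4/\theta\rfloor+3$.

Suppose that the equations are cointegrable and let $v=s-s'$. By the closed graph theorem, $v$ is continuous in mean square, so it has a locally finite spectral measure. Moreover
$$(pp')(D)v=(p'q)(D)\dot L-(pq')(D)\dot L'.$$
Off the null set where $(pp')(i\xi)=0$, the spectral measure therefore has the density (\ref{density}). This gives a), and $\bar\rho(w_0\one_{B_r})<\infty$ for every $r$. Theorem \ref{main} i) gives b).

Conversely, assume a) and b). We first find a symmetric set $K$ such that $w_0$ is polynomially bounded outside $K$ and $\bar\rho(w_0\one_K)<\infty$.

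If the zero sets are bounded, we take an open ball containing them. On its complement $w_0$ is continuous and semialgebraic, hence polynomially bounded, and Theorem \ref{main} ii) applies.

If the noises are diffuse, we take $K=\{w_0>\la\xi\ra^n\}$. By (\ref{theta}), $\int_Kw_0^{\theta/2}\la\xi\ra^{n\theta/2-m}d\xi<\infty$. So for all large $n$, $w_0\one_K$ satisfies (\ref{W}) with exponent $\theta/2$, which fixes $N$. Also, any prescribed power of $\la\xi\ra$ is integrable over $K$ once $n$ is large. By Lemma \ref{semi}, the integrands in b) with $k<N$ have a power larger than one that is integrable against a polynomially decaying weight. H\"older's inequality now gives $I_k(w_0\one_K)<\infty$ for $k<N$ and large $n$, and Theorem \ref{main} ii) applies again.

Choose a stationary coupling with $\int_Kw_0\sigma\,d\xi<\infty$. By a) and Lemma \ref{semi}, the function (\ref{density}) is then integrable against some power $\la\xi\ra^{-l}$. Let $\chi_n$ be the indicator function of $\{|h|+|h'|\le n\}$. For $\varphi\in\mathcal S$ the limit
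$$\la v,\varphi\ra=\lim_{n\to\infty}\la\chi_nh\dot L-\chi_nh'\dot L',\varphi\ra$$
exists in $L^2(\Omega)$. It defines a generalized process which is jointly stationary with the noises.

It remains to find solutions with $s-s'=v$. For $\psi\in\mathcal S$ we have, in $L^2(\Omega)$,
\begin{align}\label{limits}
\begin{split}
\la\chi_nh\dot L,p(-D)\psi\ra&\to\la\dot L,q(-D)\psi\ra,\\
\la\chi_nh\dot L,p'(-D)\psi\ra&\to\la\dot L',q'(-D)\psi\ra+\la v,p'(-D)\psi\ra.
\end{split}
\end{align}
So $\la\chi_nh\dot L,\cdot\ra$ converges on $\mathcal E=p(-D)\mathcal S+p'(-D)\mathcal S$. Malgrange's division theorem \cite{Malgrange} states that a constant coefficient system with tempered right-hand side has a tempered solution whenever the algebraic compatibility conditions hold. By the closed range theorem, $\mathcal E$ is therefore closed in $\mathcal S$. By the Banach--Steinhaus theorem the limit is continuous on $\mathcal E$, hence bounded by one of the Hilbert norms which define the topology of $\mathcal S$. Orthogonal projection in the completion extends it to a continuous linear map $s:\mathcal S\to L^2(\Omega)$. By (\ref{limits}), $s$ and $s'=s-v$ solve the two equations.
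\end{proof}

\subsection{Homogeneous elliptic SPDEs and further examples}
The next result includes the range $d\le2m$, which the existence theorem in \cite{Berger} does not cover.

\begin{corollary}\label{elliptic}
Let $p(D)$ be homogeneous elliptic of order $m$, and let $\dot L,\dot L'$ be any standard noises. Then $p(D)s=\dot L$ and $p(D)s'=\dot L'$ are cointegrable if and only if
$$\kappa_k=\kappa_k'\quad\text{for all }3\le k\le1+2m/d.$$
If $\dot L'$ is Gaussian and $\dot L$ is not, this holds if and only if $m<d$, or $m<3d/2$ and $\kappa_3=0$.
\end{corollary}
\begin{proof}
Here $|\Phi_k|=|\kappa_k-\kappa_k'|$, and $\min_j|h(\xi_j)|^2$ is comparable to $|(\xi_1,\dots,\xi_{k-1})|^{-2m}$. This is locally integrable exactly when $2m<d(k-1)$. A non-Gaussian noise has $\kappa_4>0$.
\end{proof}

\begin{example}
Let $d=2$ and let both noises be diffuse. For the wave operator $\partial_1\partial_2$ and the Klein--Gordon operator $\partial_1\partial_2+1$, the set $\{|h|^2>t\}$ has locally measure $O(t^{-1/2}\log t)$. By (\ref{trivial}), b) holds for $k\ge4$.

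For the wave operator, $|h(\xi)|\ge c/|\xi^{(1)}|$ locally, so the minimum in b) is not locally integrable for $k=3$. Thus two L\'evy driven wave equations are cointegrable exactly when $\kappa_3=\kappa_3'$. On the other hand, three points of the hyperbola $\xi^{(1)}\xi^{(2)}=1$ never add up to zero. So for the Klein--Gordon operator this minimum is locally bounded, and the two equations are always cointegrable. The criterion depends on the additive structure of the zero set and not only on its size.
\end{example}

\begin{example}
On $\bR^{1+n}$ consider $(\partial_t-\Delta)^ms=\dot L$ and the time reversed equation $(-\partial_t-\Delta)^ms'=\dot L'$, where the noises have the same law. Then $|h|=|h'|$ and $|\Phi_k|=2|\kappa_k\Im\prod_ju(\xi_j)|$. The imaginary part is invariant under parabolic dilations. It does not vanish identically for $k\ge3$: take two small opposite time frequencies, all other time frequencies zero, and nonzero spatial frequencies of which the first two have different lengths. By parabolic scaling, the equations are cointegrable exactly when $\kappa_k=0$ for $3\le k\le1+4m/(n+2)$.
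\end{example}

\section{Stationary CARMA random fields}\label{s6}
For real kernels $G,G'\in L^2(\bR^d)$ and standard noises consider the fields with correlation length $\ell$,
$$X^\ell_t=\ell^{-d/2}\int G\big((t-x)/\ell\big)dL(x),\qquad X'^\ell_t=\ell^{-d/2}\int G'\big((t-x)/\ell\big)dL'(x).$$
Let $\bar\rho_\ell$ be the infimum of $\bE(X_0^\ell-X_0'^\ell)^2$ over all stationary couplings of the noises. If the covariances differ, $\bar\rho_\ell$ stays away from zero by (\ref{density}). Otherwise Theorem \ref{main} gives its exact order.

\begin{proposition}\label{rate}
Assume $|\hat G|=|\hat G'|\le C\la\xi\ra^{-m}$. Let $k\ge3$ be the lowest order at which the joint cumulants of $X^1$ and $X'^1$ differ. If $2m>d(k-1)$, then $\bar\rho_\ell$ lies between two positive multiples of $\ell^{-d(k-2)}$ for all large $\ell$.
\end{proposition}
\begin{proof}
Let $w_\ell(\xi)=\ell^{2m}|\hat G(\ell\xi)|^2\le C(\ell^{-1}+|\xi|)^{-2m}$, and use the phases of $\hat G(\ell\cdot)$ and $\hat G'(\ell\cdot)$. By (\ref{density}) and $\sigma\le4$,
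$$\ell^{2m-d}\bar\rho_\ell=\bar\rho(w_\ell)=\bar\rho(w_\ell\one_{B_1})+O(1).$$
The weights $w_\ell\one_{B_1}$ satisfy (\ref{W}) uniformly, with $\theta=d/(2m)$. For these weights $I_j=0$ if $j<k$. If $j\ge k$, we keep only $k-1$ frequencies in the minimum and get $I_j\le C_j\ell^{2m-d(k-1)}$. The substitution $\xi_i\mapsto\xi_i/\ell$ shows that $I_k\ge c\,\ell^{2m-d(k-1)}$ for large $\ell$. Now apply Theorem \ref{main}.
\end{proof}

\begin{example}
The kernel of an isotropic CARMA field of Brockwell and Matsuda has a Fourier transform which is a linear combination of the functions $(|\xi|^2+\lambda_i^2)^{-(d+1)/2}$, see \cite[Theorem 2]{BM}. It is real analytic, and we can take $m=d+1$. So if $\kappa_3\ne0$, the mean square distance to the Gaussian field with the same kernel has exact order $\ell^{-d}$ in every dimension. For Poisson shot noise of intensity $\lambda=\ell^d$ this is a root mean square error of order $\lambda^{-1/2}$. For comparison, \cite{LM} obtains the scale $\lambda^{-1/d}$ for $C^2$ kernels when $d\ge3$, in the stronger uniform norm.

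For $d=1$, the isotropic kernel $\frac12e^{-|x|}$ and the causal kernel $xe^{-x}\one_{x>0}$ give the same covariance, and $m=2$. Drive both by noises with the same non-Gaussian law. Then $\bar\rho_\ell$ has exact order $\ell^{-1}$ if $\kappa_3\ne0$, and $\ell^{-2}$ if $\kappa_3=0$.
\end{example}

\end{document}
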